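# The $\bar\partial$ equation in $l^1$: a short proof of Lempert's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The purpose of this paper is to give a short proof of the basic existence theorem for the inhomogeneous Cauchy–Riemann equation
$$\bar\partial u=f\qquad(\bar\partial f=0)\tag{1.1}$$
in the Banach space $l^1$. Before that theorem, Raboin [R] had solved (1.1) on certain non-open subsets of a Hilbert space, and Coeuré had found a closed $C^1$ form on a Hilbert space that is nowhere exact, see [M]. The first general result on open sets of an infinite dimensional Banach space was the following.

**Theorem 1.1** (Lempert [L1]). *Let $0<R\le\infty$ and $B(R)=\{z\in l^1:\|z\|<R\}$. Let $f$ be a complex valued, $\bar\partial$-closed $(0,1)$ form on $B(R)$ whose restriction to each $B(r)$, $r<R$, is Lipschitz continuous. Then $\bar\partial u=f$ for some $u\in C^1(B(R))$. Whenever $f$ is of class $C^m$, $m=2,3,\dots$, this $u$ is of class $C^m$.*

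The theorem led to existence results on pseudoconvex open sets in $l^1$ [L2] and on $L^1[0,1]$ [P2], while Patyi [P1] showed that in some Banach spaces even $C^\infty$ closed forms can be nowhere exact. There is also an $L^2$ theory, concerned with weak solutions [YZ]. We know of no proof of Theorem 1.1 besides the original one.

That proof starts from an $L^2$ estimate in $\mathbb C^N$, which gives bounds exponential in $N$. It builds a canonical solution by Cesàro–Fejér summation, and removes the dependence on $N$ by successive bootstrapping steps, one of them an induction on the dimension. An approximation theorem of Runge type then leads from smaller balls to $B(R)$. We shall need none of these steps.

Our plan is as follows. Take any smooth solution $w$ in $\mathbb C^N$, with no control on its size, and subtract a power series $Hw$ whose coefficients are averages over tori. The operator $H$ almost commutes with multiplication by a coordinate: the commutator, applied to a function $v$, is bounded in terms of $\bar\partial v$ alone. On the other hand, the fundamental theorem of calculus gives
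$$w(\zeta)-w(z)=\sum_\nu(\zeta_\nu-z_\nu)v_\nu(\zeta)+g(\zeta),$$
where $g$ is bounded in terms of $f$, and $\bar\partial v_\nu$ in terms of the Lipschitz constant of $f$. Applying $H$ and evaluating at $z$ bounds $Hw(z)-w(z)$ independently of $N$. The tori may approach the boundary as the degree grows, so the solution is obtained on all of $B(R)$ at once.

Several ingredients are borrowed. For tori of a fixed norm, $w-Hw$ is the canonical solution of [L1, §5]. The sums in Section 3 are the homogeneous parts of a series studied in [L1, §4] and, implicitly, by Ryan [Ry]. The identity $d=2\bar\partial$ for torus invariant functions along $\mathbb R^N$ is used in [L1, §3], and division by $\zeta_\nu-z_\nu$ occurs, one variable at a time, in [L1, §6]. Our formula for $v_\nu$ is the classical solution of Hefer's and Gleason's division problems on convex sets, associated with Leibenson, see [Ru, §6.6]. The passage to infinite dimensions by smoothing and compactness follows [P1, §1] and [L1, §§2, 7]. What is new is the commutator estimate, its combination with the division formula, and the use of varying radii.

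We use no result of these papers. Beyond calculus, we quote only the qualitative solvability of (1.1) on convex sets in $\mathbb C^N$. The proof is complete at the end of Section 5. In Section 6 we show that a small change also handles Hölder continuous forms.

## 2. Background

Throughout, $\|z\|=\sum|z_\nu|$. We identify $\mathbb C^N$ with the span of the unit vectors $\mathbf e_1,\dots,\mathbf e_N$ in $l^1$, write $\pi_N$ for the coordinate projection onto it, and put $B_N(r)=B(r)\cap\mathbb C^N$.

Our definitions are those of [L1]. For a function $u$ on an open set $\Omega$ in a Banach space $V$, let $du(z;\xi)$ be the derivative of $u(z+t\xi)$ at $t=0$, $t$ real. The class $C^0$ consists of the continuous functions, and $u\in C^m(\Omega)$ means that $du\in C^{m-1}(\Omega\times V)$. We put
$$\bar\partial u(z;\xi)=\tfrac12\big(du(z;\xi)+i\,du(z;i\xi)\big).$$
A $(0,1)$ form is a function $f(z;\xi)$ on $\Omega\times V$, antilinear in $\xi$. It is of class $C^m$ if it is so as a function. It is closed if its restrictions to finite dimensional subspaces are $\bar\partial$-closed as distributions.

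For a form on a ball in $l^1$ or $\mathbb C^N$, let $|f|_{0,r}$ and $|f|_{1,r}$ be the least constants such that
$$|f(z;\xi)|\le|f|_{0,r}\|\xi\|,\qquad |f(z;\xi)-f(z';\xi)|\le|f|_{1,r}\|z-z'\|\,\|\xi\|$$
for $\|z\|,\|z'\|\le r$, and set
$$M_f(r)=r|f|_{0,r}+r^2|f|_{1,r}.$$
The Lipschitz hypothesis of Theorem 1.1 says that the nondecreasing function $M_f$ is finite on $(0,R)$. For a function $g$ we write $|g|_{0,r}=\sup_{\|z\|\le r}|g(z)|$.

We shall use the following classical fact [H, Corollary 4.2.6]: *on a convex open set in $\mathbb C^N$, every closed $(0,1)$ form of class $C^\infty$ equals $\bar\partial w$ for some $C^\infty$ function $w$.*

The next proposition is standard elliptic regularity. We include a proof for completeness.

**Proposition 2.1.** *Let $\Omega\subset l^1$ be open. Suppose each point of $\Omega$ has a neighborhood on which, for all large $N$, the functions $u_N$ are defined and $C^\infty$, and together with $f_N=\bar\partial u_N$ satisfy*
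$$|u_N(z)|\le C,\qquad|f_N(z;\xi)|\le C\|\xi\|,\qquad|f_N(z;\xi)-f_N(z';\xi)|\le C\|z-z'\|\,\|\xi\|,$$
*where $C$ may depend on the neighborhood but not on $N$. If $f_N\to f$ pointwise, then a subsequence of $u_N$ converges pointwise to a solution $u\in C^1(\Omega)$ of $\bar\partial u=f$. If $f$ is of class $C^m$, so is $u$.*

*Proof.* Let $\varphi$ be smooth near the closed unit disc $D$. Apply Stokes' theorem to $\varphi\,d\lambda/\lambda^2$ on $\varepsilon<|\lambda|<1$, note that $\lambda^{-2}$ has integral zero over this annulus, and let $\varepsilon\to0$. The result is
$$\varphi_\lambda(0)=\int_0^{2\pi}\varphi(e^{i\theta})e^{-i\theta}\frac{d\theta}{2\pi}-\frac1\pi\int_D\frac{\varphi_{\bar\lambda}(\lambda)-\varphi_{\bar\lambda}(0)}{\lambda^2}\,dA(\lambda).\tag{2.1}$$
Suppose the assumed bounds hold on the ball $\|z-a\|<2\delta$, and let $W=\{(z,\xi):\|z-a\|<\delta,\ \|\xi\|<\delta\}$. With $\varphi(\lambda)=u_N(z+\lambda\xi)$ we obtain on $W$
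$$du_N(z;\xi)=f_N(z;\xi)+\int_0^{2\pi}u_N(z+e^{i\theta}\xi)e^{-i\theta}\frac{d\theta}{2\pi}-\frac1\pi\int_D\frac{f_N(z+\lambda\xi;\xi)-f_N(z;\xi)}{\lambda^2}\,dA.\tag{2.2}$$
The last integrand is bounded by $C\delta^2/|\lambda|$. Hence the $du_N$ are uniformly bounded on $W$, and the $u_N$ are uniformly Lipschitz near $a$. A diagonal subsequence converges on a countable dense subset of $\Omega$, therefore everywhere, to a continuous function $u$.

Let $G(z;\xi)$ be the right side of (2.2) with $u,f$ in place of $u_N,f_N$. By dominated convergence, $G$ is continuous on $W$ and $du_N\to G$ along the subsequence. Passing to the limit in
$$u_N(z+t\xi)-u_N(z)=\int_0^tdu_N(z+s\xi;\xi)\,ds$$
for small $t$ gives $du=G$ on $W$. By homogeneity in $\xi$, it follows that $u\in C^1(\Omega)$ and $\bar\partial u=\lim\bar\partial u_N=f$.

Finally, let $f$ be of class $C^m$. Its derivative $f'(z,\xi,\eta)$ with respect to $z$ in the direction $\eta$ is of class $C^{m-1}$, and in polar coordinates the area integral in $G$ equals
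$$\int_0^{2\pi}\!\!\int_0^1\!\!\int_0^1f'(z+ste^{i\theta}\xi,\ \xi,\ e^{i\theta}\xi)\,e^{-2i\theta}\,ds\,dt\,d\theta .$$
If $u\in C^j$ with $j\le m-1$, differentiation under these integrals over compact sets shows that $du=G$ is $C^j$, that is, $u\in C^{j+1}$. By induction $u\in C^m$. ∎

## 3. A sum of monomials

By a multiindex we mean a sequence $k=(k_\nu)$ of nonnegative integers with $\|k\|<\infty$. We write $z^k=\prod z_\nu^{k_\nu}$, with $0^0=1$. For $z\in l^1$, $n\ge0$ and $p\ge1$ put
$$\Delta_n(z)=\sum_{\|k\|=n}\frac{n^n}{k^k}|z^k|,\qquad q_p(z)=\|\pi_pz\|+e\|z-\pi_pz\|.$$
Each $q_p$ is a continuous norm, and $q_p(z)$ decreases to $\|z\|$ as $p\to\infty$.

**Lemma 3.1.** $\Delta_n(z)\le(n+1)^p\,q_p(z)^n$.

*Proof.* We may assume $n\ge1$. There are at most $(n+1)^p$ choices of $k_1,\dots,k_p$. Fix one, and let $j=n-k_1-\dots-k_p$ and $y=z-\pi_pz$. By $k_\nu!\le k_\nu^{k_\nu}$, the multinomial theorem and $j^j\le e^jj!$,
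$$\sum_{k_{p+1}+k_{p+2}+\dots=j}\ \prod_{\nu>p}\frac{|z_\nu|^{k_\nu}}{k_\nu^{k_\nu}}\le\frac{\|y\|^j}{j!}\le\Big(\frac{e\|y\|}{j}\Big)^j,$$
where a power with exponent $0$ is read as $1$. So our choice contributes at most
$$n^n\Big(\frac{e\|y\|}{j}\Big)^j\prod_{\nu\le p}\Big(\frac{|z_\nu|}{k_\nu}\Big)^{k_\nu}$$
to $\Delta_n(z)$. This is $n^n$ times a product of $n$ nonnegative numbers whose sum is at most $q_p(z)$. By the inequality of arithmetic and geometric means it is at most $q_p(z)^n$. ∎

## 4. The key estimate in $\mathbb C^N$

In this section $N$ is fixed, multiindices have $N$ entries, and
$$0<\rho_0\le\rho_1\le\rho_2\le\dots$$
is a sequence that is eventually equal to some $\rho<R$. Define nodes by $Z(0)=0$ and $Z(k)=\rho_nk/n$ for $\|k\|=n\ge1$. Then
$$\sum_{\|k\|=n}\frac{|z^k|}{Z(k)^k}=\frac{\Delta_n(z)}{\rho_n^n},\qquad z\in\mathbb C^N.\tag{4.1}$$

The torus $T=\{\omega\in\mathbb C^N:|\omega_\nu|=1\text{ for all }\nu\}$ acts isometrically on $\mathbb C^N$ by coordinatewise multiplication. Let $d\omega$ be its invariant probability measure. For $v\in C^\infty(B_N(R))$ put
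$$c_k(v;x)=\int_T\frac{v(\omega x)}{(\omega x)^k}\,d\omega\qquad(x\in B_N(R),\ x^k\ne0),$$
$$Hv(z)=\sum_kc_k(v;Z(k))\,z^k.$$
By (4.1),
$$|Hv(z)|\le\sum_k\big|c_k(v;Z(k))z^k\big|\le\sum_{n=0}^\infty|v|_{0,\rho_n}\frac{\Delta_n(z)}{\rho_n^n}.\tag{4.2}$$
Lemma 3.1 with $p=N$ gives $\Delta_n(z)\le(n+1)^N\|z\|^n$. Thus the power series $Hv$ converges absolutely on $B_N(\rho)$, and its sum is holomorphic there. The operator $H$ is linear, and $H1=1$.

We write $\zeta$ for the variable of the functions to which $H$ is applied.

**Lemma 4.1.** *For $v\in C^\infty(B_N(R))$, $z\in B_N(\rho)$ and $1\le\nu\le N$,*
$$\big|H\big((\zeta_\nu-z_\nu)v\big)(z)\big|\le4e|z_\nu|\sum_{n=0}^\infty\rho_{n+1}|\bar\partial v|_{0,\rho_{n+1}}\frac{\Delta_n(z)}{\rho_n^n}.$$

*Proof.* If $k_\nu=0$, then $\zeta_\nu$ vanishes on the orbit of $Z(k)$, so $c_k(\zeta_\nu v;Z(k))=0$. The other multiindices have the form $k+\mathbf e_\nu$, and $c_{k+\mathbf e_\nu}(\zeta_\nu v;x)=c_k(v;x)$. Therefore
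$$H\big((\zeta_\nu-z_\nu)v\big)(z)=z_\nu\sum_k\Big(c_k\big(v;Z(k+\mathbf e_\nu)\big)-c_k\big(v;Z(k)\big)\Big)z^k.\tag{4.3}$$

Fix $k$, and let $n=\|k\|$. The function $F=c_k(v;\cdot)$ is smooth and $T$-invariant on $\{x\in B_N(R):x^k\ne0\}$, so $F(\bar x)=F(x)$. For real $x,\xi$ it follows that $F(x+it\xi)$ is even in $t$, whence $dF(x;i\xi)=0$. Since $1/x^k$ is holomorphic, we obtain
$$dF(x;\xi)=2\bar\partial F(x;\xi)=2\int_T\frac{\bar\partial v(\omega x;\omega\xi)}{(\omega x)^k}\,d\omega\qquad(x,\xi\text{ real}).\tag{4.4}$$

The segment from $Z(k)$ to $Z(k+\mathbf e_\nu)$ is real, lies in $\{\|x\|\le\rho_{n+1}\}$, and has length at most $2\rho_{n+1}$. Both endpoints, and so all its points $x$, satisfy $x\ge\frac n{n+1}Z(k)$ in each coordinate. Thus on the segment
$$x^k\ge\Big(\frac n{n+1}\Big)^nZ(k)^k\ge\frac{Z(k)^k}{e}>0.$$
Integrating (4.4) along it gives
$$\big|F(Z(k+\mathbf e_\nu))-F(Z(k))\big|\le\frac{4e\,\rho_{n+1}|\bar\partial v|_{0,\rho_{n+1}}}{Z(k)^k}.$$
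Insert this in (4.3) and use (4.1). ∎

**Lemma 4.2.** *If $w\in C^\infty(B_N(R))$ and $f=\bar\partial w$, then for $z\in B_N(\rho)$*
$$|w(z)-Hw(z)|\le6\sum_{n=0}^\infty M_f\big(\max(\|z\|,\rho_{n+1})\big)\frac{\Delta_n(z)}{\rho_n^n}.$$

*Proof.* Fix $z$. For $\zeta\in B_N(R)$ write $y=z+t(\zeta-z)$, and let $\partial_\nu$ denote the holomorphic partial derivative in the $\nu$-th variable. Integrating $dw=\partial w+f$ from $z$ to $\zeta$ gives
$$w(\zeta)-w(z)=\sum_{\nu=1}^N(\zeta_\nu-z_\nu)v_\nu(\zeta)+g(\zeta),\tag{4.5}$$
with the smooth functions
$$v_\nu(\zeta)=\int_0^1\partial_\nu w(y)\,dt,\qquad g(\zeta)=\int_0^1f(y;\zeta-z)\,dt.$$
Apply $H$ to (4.5) and evaluate at $z$. Since $H1=1$ and $\sum|z_\nu|=\|z\|$, (4.2) and Lemma 4.1 yield
$$|Hw(z)-w(z)|\le\sum_{n=0}^\infty\Big(|g|_{0,\rho_n}+4e\|z\|\rho_{n+1}\max_\nu|\bar\partial v_\nu|_{0,\rho_{n+1}}\Big)\frac{\Delta_n(z)}{\rho_n^n}.\tag{4.6}$$
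As partial derivatives commute,
$$\bar\partial v_\nu(\zeta;\xi)=\int_0^1t\,(\partial_\nu f)(y;\xi)\,dt .$$
If $\|z\|,\|\zeta\|\le s<R$, then $\|y\|\le s$, and so $|\partial_\nu f(y;\xi)|\le|f|_{1,s}\|\xi\|$. Hence
$$|g|_{0,s}\le2s|f|_{0,s},\qquad|\bar\partial v_\nu|_{0,s}\le\tfrac12|f|_{1,s}.$$
With $s=\max(\|z\|,\rho_{n+1})$, the bracket in (4.6) is at most $2s|f|_{0,s}+2es^2|f|_{1,s}\le6M_f(s)$. ∎

## 5. The proof of Theorem 1.1

Write $M=M_f$. Choose radii $0<r_0\le r_1\le\dots<R$ that tend to $R$ so slowly that
$$M(r_{n+1})\le M(r_0)+n,\qquad n=0,1,\dots\tag{5.1}$$
To do so, take any positive sequence increasing strictly to $R$ and repeat each term sufficiently often.

Let $\chi_N$ be a smooth probability density on $\mathbb C^N$ with compact support in $B_N(r_0)$, and define forms on $B(R)$ by
$$f_N(z;\xi)=\int_{\mathbb C^N}f\Big(\big(1-\tfrac1N\big)\pi_Nz+\tfrac1Ny;\ \pi_N\xi\Big)\chi_N(y)\,dy.$$
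Since $f$ is Lipschitz on smaller balls, $f_N\to f$ pointwise. Since balls are convex,
$$|f_N|_{j,r}\le|f|_{j,r}\qquad(j=0,1;\ r_0\le r<R).\tag{5.2}$$
On $B_N(R)$ the coefficients of $f_N$ arise from those of $f|_{B_N(R)}$ by a convolution and a dilation. So $f_N|_{B_N(R)}$ is smooth and closed, and equals $\bar\partial w_N$ for some $w_N\in C^\infty(B_N(R))$.

Let $H_N$ be the operator of Section 4 for the radii $\rho_n=\min(r_n,r_N)$, and put
$$u_N=(w_N-H_Nw_N)\circ\pi_N.$$
This function is smooth on $B(r_N)$, and $\bar\partial u_N=f_N$ there.

Given $a\in B(R)$, choose $p$ and $\sigma$ with $q_p(a)<\sigma<r_p$. This is possible because $q_p(a)\to\|a\|$ and $r_p\to R$. The set $U=\{z:q_p(z)<\sigma\}$ is a neighborhood of $a$ contained in $B(\sigma)$. For $N\ge p$ and $z\in U$, Lemmas 4.2 and 3.1 together with (5.1) and (5.2) give
$$|u_N(z)|\le6\sum_{n=0}^\infty\big(M(r_p)+n\big)(n+1)^p\Big(\frac{\sigma}{\min(r_n,r_p)}\Big)^n.$$
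The series converges because $\sigma<r_p$, and it depends on neither $N$ nor $z$. This bound and (5.2) are the hypotheses of Proposition 2.1 on $\Omega=B(R)$. We obtain a solution $u\in C^1(B(R))$ of $\bar\partial u=f$, which is of class $C^m$ whenever $f$ is. ∎

## 6. Hölder continuous forms

In [L1, §9] Lempert shows that continuity of $f$ does not suffice in Theorem 1.1, and suggests that the Lipschitz condition can nevertheless be weakened. A different choice of $v_\nu$ in (4.5) confirms this.

Fix $0<\alpha<1$. Define $|f|_{\alpha,r}$ like $|f|_{1,r}$, with $\|z-z'\|^\alpha$ in place of $\|z-z'\|$, and now put $M_f(r)=r|f|_{0,r}+r^{1+\alpha}|f|_{\alpha,r}$.

**Theorem 6.1.** *The conclusions of Theorem 1.1 hold for every closed $(0,1)$ form $f$ on $B(R)$ such that $|f|_{0,r}$ and $|f|_{\alpha,r}$ are finite for all $r<R$.*

*Proof.* Proposition 2.1 holds with Hölder bounds in place of Lipschitz bounds, as the last integrand in (2.2) is then $O(|\lambda|^{\alpha-2})$. Also (5.2) holds for $j=\alpha$. It remains to replace Lemma 4.2.

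In the setting of that lemma, take $0<\varepsilon<R-\|z\|$ and put $\tau=(1-t)\varepsilon$. In the definition of $v_\nu$, replace $\partial_\nu w(y)$ by the mean value
$$A_\nu=\frac1\pi\int_D\partial_\nu w(y+\tau\lambda\mathbf e_\nu)\,dA(\lambda)=\frac1\tau\int_0^{2\pi}w(y+\tau e^{i\theta}\mathbf e_\nu)e^{-i\theta}\frac{d\theta}{2\pi}.$$
The two expressions agree by Stokes' theorem, and the first shows that the new $v_\nu$ is smooth. Define the new $g$ by (4.5). Then (4.6) still holds.

Let $\|z\|+\varepsilon\le s<R$, $\|\zeta\|\le s$ and $L=|f|_{\alpha,s}$. The points
$$y+\tau\lambda\mathbf e_\nu=(1-t)(z+\varepsilon\lambda\mathbf e_\nu)+t\zeta,\qquad\lambda\in D,$$
have norm at most $s$. By (2.1), $|A_\nu-\partial_\nu w(y)|\le2L\tau^\alpha/\alpha$. Next apply $\bar\partial$ in $\zeta$ to the second expression for $A_\nu$. Since $e^{-i\theta}$ has mean zero, we may subtract $f(y;\xi)$ under the integral, and so $|\bar\partial A_\nu(\zeta;\xi)|\le L\tau^{\alpha-1}\|\xi\|$. Integration in $t$ gives
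$$|g|_{0,s}\le2s|f|_{0,s}+\frac{4sL\varepsilon^\alpha}{\alpha},\qquad|\bar\partial v_\nu|_{0,s}\le\frac{L\varepsilon^{\alpha-1}}{\alpha}.$$
As $\varepsilon\le s$, (4.6) implies
$$|w(z)-Hw(z)|\le\frac{4e(\|z\|+\varepsilon)}{\alpha\varepsilon}\sum_{n=0}^\infty M_f\big(\max(\|z\|+\varepsilon,\rho_{n+1})\big)\frac{\Delta_n(z)}{\rho_n^n}.$$
Use this in Section 5 with $\varepsilon=r_p-\sigma$. The only change there is that the factor $6$ becomes $4er_p/(\alpha\varepsilon)$. ∎
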